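# Many intersecting defects in gauge theory, Cherednik algebras, and Knizhnik–Zamolodchikov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the four-dimensional $\mathcal N=2$ $U(N)$ gauge theory with $2N$ fundamental hypermultiplets, with a regular monodromy defect crossed by an arbitrary number of transverse surface defects. The correlation function obeys a closed system of coupled fractional T-Q equations. We transform it with a kernel built from Yang's $R$-matrices. The result solves the $(p+4)$-point Knizhnik–Zamolodchikov equations for $\mathfrak{sl}_N$, for any $p$ and with arbitrary finite-dimensional irreducible representations at the $p$ extra points. For generic parameters, every conformal block in the weak coupling channel arises in this way. The same correlator solves the quantum Knizhnik–Zamolodchikov equations of an $XXX_{\mathfrak{sl}_2}$ spin chain. The case of one point with the vector representation is due to Jeong, Lee and Nekrasov.

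## 1 Introduction

Defects in four-dimensional $\mathcal N=2$ gauge theories obey the equations of two-dimensional conformal field theories and of quantum integrable systems [1, 2, 3]. One measure of how well this correspondence is understood is the list of conformal blocks that have been derived from instanton sums.

For current algebras the relevant object is the regular monodromy defect. It was conjectured in [4, 5] that its partition function is an $\widehat{\mathfrak{sl}}_N$ conformal block; an operator version in K-theory is given in [6]. For the theory with $2N$ flavors, the $4$-point Knizhnik–Zamolodchikov (KZ) equation was established in [7, 8]. Its punctures carry two Verma modules and two Heisenberg–Weyl (HW) modules. Jeong, Lee and Nekrasov [9] then added one transverse defect, a fractional $Q$-observable. They derived a fractional quantum T-Q equation and showed that its Fourier transform is the $5$-point KZ equation with $\mathbb C^N$ at the new puncture. They also rewrote it with the Lax operators of an $XXX_{\mathfrak{sl}_2}$ chain.

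Later work placed the second defect parallel to the first, which gives Hecke operators and Baxter operators [10, 11, 12]. Products of several $Q$-observables occur in [13], where they replace the monodromy defect in a separation of variables. Without a monodromy defect, surface operators labeled by general representations were related to degenerate Toda fields in [14], and two intersecting vortex defects were treated in [15]. To our knowledge, [9] has remained the strongest result on KZ equations for transverse defects.

In the present work we remove both of its restrictions, on the number of punctures and on the representation. We insert $\ell$ fractional $Q$-observables in the same gauge theory and obtain three results.

- The correlator obeys a closed system of $\ell$ coupled T-Q equations and one equation in the gauge coupling, (3.6) and (3.7).
- Let $V_1,\dots,V_p$ be irreducible representations whose Young diagrams have $\ell$ boxes in total. An explicit transform $\Pi_V$ of the correlator maps the solutions of the KZ equations *without* the two HW punctures bijectively onto the $(p+4)$-point blocks. This is the Theorem of section 5.1, which also gives convergence.
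- Before the transform, the correlator solves the quantum KZ equations (6.4) for $\ell$ spins $\frac12$ coupled to the chain of [9].

The new punctures are in general not specializations of the minimal punctures of linear quivers. For example, HW modules have one-dimensional weight spaces, so for $N\ge3$ none of them has the adjoint representation as a subquotient.

The new feature for $\ell>1$ is that the Dyson–Schwinger equations mix defects of the same color, with coefficients singular in their spectral parameters. We show that this mixing is an action of the trigonometric Cherednik algebra, and we replace the Fourier transform by the transform adapted to that algebra. The algebraic tools are known. The link between this algebra and the KZ equations is developed in [16, 17, 18]. Our kernel is a vector-valued version of the nonsymmetric Jack polynomials [19, 20], built by intertwiners as in [20, 21]. The use of $qq$-characters and the change of basis in (4.8) follow [1, 9].

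The paper is organized as follows. Section 2 introduces the defects and the $qq$-characters. In section 3 we derive the coupled T-Q equations, and in section 4 we construct the transform. Section 5 treats the KZ equations and section 6 the spin chain. We discuss the scope of the results in section 7. Three technical proofs are given in the appendices.

## 2 Intersecting surface defects and $qq$-characters

### 2.1 The monodromy defect

Let $N\geq2$. We use units in which $\varepsilon_1=1$ and write $\kappa=\varepsilon_2$. The Coulomb moduli $a_\omega$, the masses $m^\pm_\omega$ and the defect parameters $z_\omega$, $\omega=1,\dots,N$, are extended to all $\omega\in\mathbb Z$ by
$$
a_{\omega+N}=a_\omega-\kappa,\qquad m^\pm_{\omega+N}=m^\pm_\omega-\kappa,\qquad z_{\omega+N}=\mathfrak q\,z_\omega .
$$
The fractional couplings are $\mathfrak q_\omega=z_{\omega+1}/z_\omega$, and $P_\omega(x)=(x-m^+_\omega)(x-m^-_\omega)$. The symbol $\theta_S$ equals $1$ if $S$ is true and $0$ otherwise.

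We assume throughout that the parameters are generic in the following sense.

**(G1)** $\kappa\notin\mathbb Q$, and $a_1,\dots,a_N,m_1^+,\dots,m_N^+$ are pairwise distinct modulo $\mathbb Z+\kappa\mathbb Z$.

**(G2)** For every nonzero $k\in\mathbb Z_{\ge0}^N$, with $k_0=k_N$,
$$
\epsilon(k):=\kappa k_N+\sum_{\omega=1}^N\Big[\tfrac12(k_\omega-k_{\omega-1})^2+a_\omega(k_\omega-k_{\omega-1})\Big]\neq0 .
$$

The regular defect is realized by a $\mathbb Z_N$-orbifold [22, 8, 9]. A fixed point $\lambda$ is an $N$-tuple of Young diagrams. We record it as an array of integers $\lambda_{\omega\beta}\geq0$, $\beta\le\omega$, with $\lambda_{\omega+1,\beta}\le\lambda_{\omega\beta}=\lambda_{\omega+N,\beta+N}$, vanishing for large $\omega-\beta$. The contents of the boxes of color $\omega$ form the set
$$
K_\omega=\{a_\beta+j:\ \beta\le\omega,\ 0\le j<\lambda_{\omega\beta}\},\qquad k_\omega=|K_\omega| .
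$$
We use the same letter for the character $\sum_{b\in K_\omega}e^b$, and a star for the dual character. The tangent character and the measure are
$$
\mathcal T=\sum_{\omega=1}^N\Big[e^{a_\omega}K_\omega^*+e^{\varepsilon_1-a_{\omega+1}}K_\omega-(1-e^{\varepsilon_1})K_\omega(K_\omega^*-K_{\omega+1}^*)\Big],\qquad
\mu[\lambda]=\frac{\prod_{\omega=1}^N\prod_{b\in K_\omega}\big(-\mathfrak q_\omega P_\omega(b)\big)}{\mathsf e(\mathcal T)}, \tag{2.1}
$$
where $\mathsf e$ is the product of the weights. Our expectation values are unnormalized and include the perturbative factor of [9]:
$$
\langle\mathcal O\rangle=z^{m^+-a}\sum_\lambda\mu[\lambda]\,\mathcal O[\lambda],\qquad z^{m^+-a}=\prod_{\omega=1}^Nz_\omega^{m^+_\omega-a_\omega}.
$$
Until convergence is discussed, the sum is a formal power series in $\mathfrak q_1,\dots,\mathfrak q_N$. We take $z_1,\dots,z_N,\mathfrak q$ as independent variables and define the $N$-periodic quantities
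$$
\nabla_\omega=z_\omega\partial_{z_\omega},\qquad D_\omega=\nabla_\omega+m^-_\omega-m^+_\omega,\qquad \varrho_\omega=\sum_{\beta>\omega}\frac{z_\beta}{z_\omega}=\mathfrak q_\omega(1+\varrho_{\omega+1}). \tag{2.2}
$$

### 2.2 Fractional $Q$-observables

The fractional $Y$- and $Q$-observables are
$$
Y_\omega(x)=(x-a_\omega)\prod_{b\in K_\omega}\frac{x-b-1}{x-b}\prod_{b\in K_{\omega-1}}\frac{x-b}{x-b-1},
$$
$$
Q_\omega(x)=\prod_{\beta=\omega-N+1}^{\omega}\frac{\Gamma\big(1+\frac{x-a_\beta}\kappa\big)}{\Gamma\big(1+\frac{x-m^+_\beta}\kappa\big)}\prod_{b\in K_\omega}\frac{x-b-1}{x-b}.
$$
Up to a normalization independent of $\lambda$, $Q_\omega$ is the observable $\tilde Q_\omega$ of [9]. It satisfies
$$
\frac{Q_\omega(x)}{Q_{\omega-1}(x)}=\frac{Y_\omega(x)}{x-m^+_\omega},\qquad Q_{\omega+N}(x)=Q_\omega(x+\kappa),\qquad Q_\omega(m^+_\beta)=0\ \text{ for }\beta>\omega. \tag{2.3}
$$

At large $x$ we have $Y_\omega(x)=x+\xi_\omega+\eta_\omega/x+\cdots$, where
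$$
\xi_\omega=k_{\omega-1}-k_\omega-a_\omega,\qquad \eta_\omega=\tfrac12(\xi_\omega^2-a_\omega^2)-\sum_{b\in K_\omega}(b+\tfrac12)+\sum_{b\in K_{\omega-1}}(b+\tfrac12).
$$
The $\eta_\omega$ are $N$-periodic, and $K_0=K_N+\kappa$. Hence, inside an expectation value,
$$
\xi_\omega=\nabla_\omega-m^+_\omega,\qquad \sum_{\omega=1}^N\eta_\omega=\kappa\,\mathfrak q\partial_{\mathfrak q}+\frac12\sum_{\omega=1}^N\big[(\nabla_\omega-m^+_\omega)^2-a_\omega^2\big]. \tag{2.4}
$$

### 2.3 The $qq$-character with several $Q$-observables

Take $\ell$ transverse defects, with colors $c_1,\dots,c_\ell\in\mathbb Z$ and spectral parameters $x_1,\dots,x_\ell$. We extend both to all $i\in\mathbb Z$ by
$$
c_{i+\ell}=c_i+N,\qquad x_{i+\ell}=x_i-\kappa ,
$$
and call such a $c$ a *sequence*. By (2.3), $Q_{c_i}(x_i)$ depends only on $i$ modulo $\ell$. Put
$$
\mathbf Q_c=\prod_{i=1}^\ell Q_{c_i}(x_i),\qquad I_\omega=\{j\in\mathbb Z:c_j=\omega\},\qquad n_\omega=|I_\omega| .
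$$
The non-perturbative Dyson–Schwinger equation states that
$$
\Big\langle\Big[\prod_{j\in I_\omega}(x-x_j)\,Y_{\omega+1}(x+1)+\mathfrak q_\omega\prod_{j\in I_\omega}(x-x_j+1)\,\frac{P_\omega(x)}{Y_\omega(x)}\Big]\mathbf Q_c\Big\rangle\quad\text{is a polynomial in }x. \tag{2.5}
$$
This is an instance of the regularity of $qq$-characters [1]. We prove it directly in appendix A.

## 3 Coupled T-Q equations as Dyson–Schwinger equations

In this section we extract from (2.5) a closed system of equations for the correlators $\langle\mathbf Q_c\rangle$.

### 3.1 Exchanging the defects

Let $\widehat W$ be the group of bijections $w$ of $\mathbb Z$ with $w(i+\ell)=w(i)+\ell$. It acts on sequences by $(wc)_{w(i)}=c_i$. For $i\not\equiv j$ modulo $\ell$, let $s_{ij}$ be the periodic transposition of $i$ and $j$. The group is generated by the $s_i=s_{i,i+1}$ and by $\pi:i\mapsto i-1$.

We use the standard action of the trigonometric Cherednik algebra on functions of $x$ [16]:
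$$
s_iF=\sigma_iF+\frac{F-\sigma_iF}{x_i-x_{i+1}},\qquad \pi F=F(x_0,x_1,\dots,x_{\ell-1}), \tag{3.1}
$$
where $\sigma_i$ exchanges $x_i$ and $x_{i+1}$. This is a representation of $\widehat W$, and
$$
s_ix_i=x_{i+1}s_i+1,\qquad s_ix_{i+1}=x_is_i-1,\qquad s_ix_j=x_js_i\ \ (j\not\equiv i,i+1),\qquad \pi x_i=x_{i-1}\pi . \tag{3.2}
$$
The operators $s_i$ create no poles at $x_i=x_{i+1}$.

• Define a function $f_c$ for every sequence by
$$
f_c=\langle\mathbf Q_c\rangle\quad\text{for nondecreasing }c,\qquad f_{wc}=wf_c\quad\text{for }w\in\widehat W. \tag{3.3}
$$
This is consistent. Each orbit contains a nondecreasing sequence, unique up to powers of $\pi$, and $\pi\mathbf Q_c=\mathbf Q_{\pi c}$. The stabilizer of a nondecreasing $c$ is generated by the $s_i$ with $c_i=c_{i+1}$, and these fix $\mathbf Q_c$.

• Next define the finite sum
$$
(X_if)_c=x_if_c+\sum_{j\in\mathbb Z,\ j\not\equiv i}\big(\theta_{i>j}-\theta_{c_i>c_j}\big)f_{s_{ij}c}. \tag{3.4}
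$$
It is *covariant*, in the sense that $w(X_if)_c=(X_{w(i)}f)_{wc}$. For $w=\pi$ this is clear. A simple reflection changes $\theta_{i>j}$ only when it exchanges $i$ and $j$, and that change is compensated by the terms $\pm1$ in (3.2). For nondecreasing $c$,
$$
(X_if)_c=\big(x_i+\#\{j<i:c_j=c_i\}\big)f_c. \tag{3.5}
$$

### 3.2 The equations

Let $c\pm1_i$ be the sequence obtained by changing $c_i$, and its periodic copies, by $\pm1$. With $\omega=c_i$, and with $n_{\omega-1}$ computed for $c$, set
$$
\begin{aligned}
A^{(i)}_c&=\big[(X_i-m^+_\omega)f\big]_c-\big[(X_i-m^+_\omega+\nabla_\omega-n_{\omega-1})f\big]_{c-1_i},\\
B^{(i)}_c&=\big[(X_i-m^-_\omega-\nabla_\omega)f\big]_c-\big[(X_i-m^-_\omega-n_{\omega-1})f\big]_{c-1_i}=A^{(i)}_c-D_\omega(f_c-f_{c-1_i}).
\end{aligned}
$$
Both are covariant and depend only on $i$ modulo $\ell$. We claim that for all $c$ and $i$
$$
A^{(i)}_{c+1_i}=\mathfrak q_{c_i}B^{(i)}_c, \tag{3.6}
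$$
$$
\mathcal Hf_c+\sum_{i=1}^\ell\varrho_{c_i}B^{(i)}_c=0, \tag{3.7}
$$
where
$$
\mathcal H=\kappa\,\mathfrak q\partial_{\mathfrak q}+\sum_{\omega=1}^N\Big[\tfrac12(\nabla_\omega-m^+_\omega)^2-\tfrac12a_\omega^2+\varrho_\omega\nabla_\omega D_\omega\Big].
$$
We call (3.6) the *coupled fractional T-Q equations*. For $\ell=1$ they reduce to the fractional quantum T-Q equation of [9].

By covariance it is enough to treat nondecreasing $c$. Fix $\omega$ and apply a power of $\pi$ so that $I_\omega=\{1,\dots,n\}$. Introduce the decaying parts
$$
\begin{aligned}
\varphi(x)&=Y_{\omega+1}(x)-x-\xi_{\omega+1}=\frac{\eta_{\omega+1}}x+\cdots,\\
\psi(x)&=\frac{P_\omega(x)}{Y_\omega(x)}-(x-m_\omega^+-m_\omega^--\xi_\omega)=\frac{(\xi_\omega+m^+_\omega)(\xi_\omega+m^-_\omega)-\eta_\omega}{x}+\cdots .
\end{aligned}
$$
For $n\ge1$ the sequences $c+1_n$ and $c-1_1$ are nondecreasing. So (2.3), (2.4) and (3.5) give
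$$
A^{(n)}_{c+1_n}=\langle\varphi(x_n)\mathbf Q_c\rangle,\qquad B^{(1)}_c=-\langle\psi(x_1)\mathbf Q_c\rangle. \tag{3.8}
$$
By (2.5), the function
$$
T(x)=\Big\langle\Big[\prod_{j=1}^n(x-x_j)\,\varphi(x+1)+\mathfrak q_\omega\prod_{j=1}^n(x-x_j+1)\,\psi(x)\Big]\mathbf Q_c\Big\rangle
$$
is a polynomial. Its degree is at most $n-1$, and $T=0$ when $n=0$.

We need two identities, which follow from (3.1) by induction:
$$
s_{n-1}\cdots s_1\frac1{x-x_1}=\frac{\prod_{j<n}(x-x_j+1)}{\prod_{j\le n}(x-x_j)},\qquad
\sum_{i=1}^ns_i\cdots s_{n-1}\frac1{x-x_n}=1-\prod_{j=1}^n\frac{x-x_j-1}{x-x_j}. \tag{3.9}
$$
In the second, the $i$-th term equals $\frac1{x-x_i}\prod_{j>i}\frac{x-x_j-1}{x-x_j}$, and the sum telescopes.

These two operators send any function $F$ of one variable to a combination of $F(x_1),\dots,F(x_n)$ with coefficients independent of $F$. The coefficients are therefore the residues of the right sides of (3.9) at $x=x_j$. Both operators commute with multiplication by $\mathbf Q_c$, which is symmetric in $x_1,\dots,x_n$.

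• The residues of $T(x)/\big[(x-x_n+1)\prod_j(x-x_j)\big]$ sum to zero. By the first identity in (3.9), this says
$$
\langle\varphi(x_n)\mathbf Q_c\rangle+\mathfrak q_\omega\,s_{n-1}\cdots s_1\langle\psi(x_1)\mathbf Q_c\rangle=0 .
$$
By (3.8) and covariance, this is (3.6) for $i=n$. Covariance then gives all other cases.

• The residues of $T(x)/\prod_j(x-x_j+1)$ sum to the coefficient of $x^{n-1}$ in $T$. By the second identity in (3.9), this says
$$
\langle\eta_{\omega+1}\mathbf Q_c\rangle-\mathfrak q_\omega\langle\eta_\omega\mathbf Q_c\rangle+\mathfrak q_\omega\nabla_\omega D_\omega f_c=-\sum_{i\in I_\omega}A^{(i)}_{c+1_i}=-\mathfrak q_\omega\sum_{i\in I_\omega}B^{(i)}_c .
$$
This also holds for $n=0$. Multiply by $1+\varrho_{\omega+1}$ and sum over $\omega=1,\dots,N$. By (2.2), the $\eta$-terms add up to $\sum_\omega\langle\eta_\omega\mathbf Q_c\rangle$. Now (2.4) gives (3.7).

## 4 The vortex string defects

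We now pass from the spectral parameters $x_i$ to positions $y_i$ on the sphere. We use the coordinates $t_i=1/y_i$.

### 4.1 The kernel

Let $E^{(i)}_{\omega\beta}$, $1\le\omega,\beta\le N$, be the generators of $\mathfrak{gl}_N$ acting in the $i$-th factor of a tensor product. Put
$$
h_{ij}=\sum_\omega E^{(i)}_{\omega\omega}E^{(j)}_{\omega\omega},\qquad
r_{ij}=\sum_{\omega,\beta}\Big(\theta_{\omega>\beta}+\frac{t_i}{t_j-t_i}\Big)E^{(i)}_{\omega\beta}E^{(j)}_{\beta\omega}. \tag{4.1}
$$
We also use the $N\times N$ matrices
$$
\mathbf S=\sum_{\omega<N}E_{\omega+1,\omega}+tE_{1N},\qquad \mathbf g=1-\mathbf S,\qquad \mathbf Z=\sum_{k\ge1}(\mathbf S\mathbf q)^k ,
$$
and the diagonal matrices $\mathbf q,\mathbf M,\boldsymbol\nabla,\mathbf D,\boldsymbol\varrho$ with entries $\mathfrak q_\omega,m^+_\omega,\nabla_\omega,D_\omega,\varrho_\omega$. A subscript $i$ on a bold letter means that it acts in the $i$-th factor of $(\mathbb C^N)^{\otimes\ell}$, with $t=t_i$.

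Consider Laurent polynomials $J(t)$ whose values are row vectors, that is, elements of the dual of $(\mathbb C^N)^{\otimes\ell}$. Let $e^\alpha$, $\alpha\in[1,N]^\ell$, be the standard basis of rows, and let $P_{ij}$ be the permutation of two factors. The group $\widehat W$ acts by
$$
s_{ij}J=J|_{t_i\leftrightarrow t_j}P_{ij}\quad(1\le i,j\le\ell),\qquad \pi=t_\ell^{-1}s_{\ell-1}\cdots s_1 .
$$
In particular, the translation $c\mapsto c+N1_i$ acts as multiplication by $y_i$. With sums over $1\le j\le \ell$, define
$$
\mathcal D_iJ=\kappa t_i\partial_{t_i}J+J\Big(\mathbf M_i+\sum_{j\neq i}r_{ij}\Big),\qquad
\hat x_i=\mathcal D_i-\sum_{j\ne i}\Big(\theta_{i>j}+\frac{t_i}{t_j-t_i}\Big)s_{ij}. \tag{4.2}
$$
The poles at $t_i=t_j$ cancel in $\hat x_iJ$. The $\hat x_i$ are Cherednik operators with spin.

To a sequence $\alpha$ we attach the point
$$
x_i(\alpha)=m^+_{\alpha_i}-\#\{j\in\mathbb Z:\ j<i,\ \alpha_j=\alpha_i\}.
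$$
The kernel $J_\alpha(t)$ is defined by $J_\alpha=e^\alpha$ for $1\le\alpha_1\le\dots\le\alpha_\ell\le N$, together with the recursion
$$
J_{\pi\alpha}=\pi J_\alpha,\qquad
J_{s_i\alpha}=\frac{(x_i-x_{i+1})s_i-1}{x_i-x_{i+1}+1}\bigg|_{x=x(\alpha)}J_\alpha\quad(\alpha_i\ne\alpha_{i+1}). \tag{4.3}
$$
Thus $J_\alpha$ is a finite product of Yang's $R$-matrices applied to a monomial. In appendix B we show that the recursion is consistent and that
$$
\hat x_iJ_\alpha=x_i(\alpha)J_\alpha,\qquad s_iJ_\alpha=J_\alpha\quad\text{if }\alpha_i=\alpha_{i+1}. \tag{4.4}
$$

Write $\alpha_i=\bar\alpha_i-Nd_i$ with $\bar\alpha_i\in[1,N]$. Then $J_\alpha$ is homogeneous of degree $|d|=d_1+\dots+d_\ell$, and it has the same weight as $e^{\bar\alpha}$. It is a polynomial if $d_1,\dots,d_\ell\ge0$. To see this, move an entry with $d_i>0$ to the first place, use $J_\alpha=s_1\cdots s_{\ell-1}t_\ell J_{\pi\alpha}$, and induct on $|d|$.

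### 4.2 The transform

Let $F(x)$ be regular at all the points $x(\alpha)$, and suppose that $F(x(\alpha))=0$ whenever $\max(\alpha_1,\dots,\alpha_\ell)$ is large. These conditions are preserved by the $x_i$ and by $\widehat W$. Set
$$
\widehat F(t)=\sum_\alpha F(x(\alpha))\,J_\alpha(t). \tag{4.5}
$$
Each degree in $t$ receives finitely many terms. For $\ell=1$ this is the Fourier sum of [9] over the $N$ lattices $m^+_\beta+\kappa\mathbb Z$.

• *The transform takes $x_i$ to $\hat x_i$ and commutes with $\widehat W$.* For $x_i$ and $\pi$ this follows at once from (4.3) and (4.4). For $s_i$, put $\delta_\alpha=1/(x_i(\alpha)-x_{i+1}(\alpha))$, so that
$$
(s_iF)(x(\alpha))=\delta_\alpha F(x(\alpha))+(1-\delta_\alpha)F(\sigma_ix(\alpha)).
$$
If $\alpha_i=\alpha_{i+1}$, then $\delta_\alpha=1$, which matches $s_iJ_\alpha=J_\alpha$. Otherwise $\sigma_ix(\alpha)=x(s_i\alpha)$ and $\delta_{s_i\alpha}=-\delta_\alpha$. In that case the value $F(x(\alpha))$ enters $\widehat{s_iF}$ multiplied by $\delta_\alpha J_\alpha+(1+\delta_\alpha)J_{s_i\alpha}$, which is $s_iJ_\alpha$ by (4.3).

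• *The transform applies to $f_c$.* By (G1), no pole of $f_c$ meets a point $x(\alpha)$. Moreover, for nondecreasing $c$,
$$
f_c(x(\alpha))=0\quad\text{unless }\alpha_i\le c_i\text{ for all }i. \tag{4.6}
$$
Indeed, let $j\le i$ be the first index with $\alpha_j=\alpha_i$. Then $x_j(\alpha)=m^+_{\alpha_i}$. By (2.3) the factor $Q_{c_j}(x_j)$ vanishes unless $\alpha_i\le c_j$, and $c_j\le c_i$.

It follows that $\widehat f_c$ is a power series in $t$ for every $c\in[1,N]^\ell$. Let $\Upsilon(t)$ be the $N^\ell\times N^\ell$ matrix with these rows. By (3.3),
$$
\Upsilon|_{t_i\leftrightarrow t_j}=P_{ij}\Upsilon P_{ij},\qquad \widehat f_{c+N1_i}=y_i\widehat f_c. \tag{4.7}
$$
Our main object is the matrix
$$
\Pi(t)=\mathbf g_1\cdots\mathbf g_\ell\,\Upsilon(t). \tag{4.8}
$$

• We extend the rows of any matrix to all sequences by the second rule in (4.7). Then $(\mathbf S_i\Upsilon)_c=\widehat f_{c-1_i}$, and
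$$
\widehat{(X_if)_c}=\mathcal D_i\widehat f_c-\sum_{j\ne i}(r_{ij}\Upsilon)_c,\qquad 1\le i\le\ell. \tag{4.9}
$$
For $c\in[1,N]^\ell$, only $j\in[1,\ell]$ contribute to (3.4), and (4.9) follows by comparing (3.4), (4.1) and (4.2). Under $c\mapsto c+N1_j$, each side $G$ of (4.9) changes to $y_j(G-\kappa\delta_{ij}\widehat f_c)$. For the left side this is covariance together with $X_{i-\ell}=X_i+\kappa$. For the right side it is the Leibniz rule. So (4.9) holds for all $c$.

## 5 Knizhnik–Zamolodchikov equations

### 5.1 The equations and the main statement

Let $V_1,\dots,V_p$ be irreducible polynomial $\mathfrak{gl}_N$-modules. Every finite-dimensional irreducible $\mathfrak{sl}_N$-module is of this kind. Put $V=V_1\otimes\dots\otimes V_p$, and from now on let $n_\omega=\sum_{i\le p}E^{(i)}_{\omega\omega}$. We place $V_i$ at $y_i=1/t_i$. At $y=1$ and $y=\mathfrak q$ we place HW modules:
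$$
t_{p+1}=1,\quad E^{(p+1)}_{\omega\beta}=\partial_{u_\beta}\circ u_\omega;\qquad\qquad t_{p+2}=\mathfrak q^{-1},\quad E^{(p+2)}_{\omega\beta}=-v_\beta\partial_{v_\omega}.
$$
Let $\mathfrak r_{ij}=r_{ij}+\frac12h_{ij}$, so that $\mathfrak r_{ji}=-\mathfrak r_{ij}$. The KZ equations are
$$
\kappa t_i\partial_{t_i}\Psi=\Big[\sum_{j\ne i}^{p+2}\mathfrak r_{ij}+\sum_\omega\frac{m^+_\omega+m^-_\omega}2E^{(i)}_{\omega\omega}\Big]\Psi,\qquad
\sum_{i=1}^{p+2}E^{(i)}_{\omega\omega}\Psi=(1+m^+_\omega-m^-_\omega)\Psi. \tag{5.1}
$$
The sum of the differential equations only fixes the degree of homogeneity of $\Psi$. This allows us to set $t_{p+1}=1$ and omit the equation with $i=p+1$.

The system (5.1) is the standard trigonometric form [23, Lecture 3] of the $(p+4)$-point KZ equations at level $-\kappa-N$. The remaining points $y=\infty$ and $y=0$ carry a Verma module and the dual of a Verma module, with $\rho$-shifted highest $\mathfrak{sl}_N$-weights $-m^+$ and $-m^-$. Passing from $\mathfrak{gl}_N$ to $\mathfrak{sl}_N$ multiplies $\Psi$ by an elementary scalar factor.

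Put $\nu^\pm=\sum_{\omega=1}^N(m^\pm_\omega-a_\omega)$ and $2\kappa\Delta=\sum_{\omega=1}^N\big[(m_\omega^-)^2-a_\omega^2\big]-\nu^-$. By a *block in the channel $a$* we mean a solution of (5.1) of the form
$$
\Psi=\mathfrak q^{\Delta}(1-\mathfrak q)^{\nu^-/\kappa}\prod_\omega v_\omega^{m^-_\omega-m^+_\omega}u_\omega^{-n_\omega}\cdot\chi,\qquad
\chi=z^{m^+-a}\sum_{k\in\mathbb Z^N_{\ge0}}\chi_k(t)\prod_\omega\mathfrak q_\omega^{k_\omega}. \tag{5.2}
$$
Here $z_\omega=u_\omega v_\omega$. The $\chi_k$ are holomorphic $V$-valued functions on a fixed simply connected domain in $\{0<|t_i|<1,\ t_i\neq t_j\}$.

We also need the KZ equations without the HW punctures:
$$
\kappa t_i\partial_{t_i}\Phi=\Big[\sum_{j\ne i}^{p}\mathfrak r_{ij}+\sum_\omega\Big(m^+_\omega+\frac{1-n_\omega}2\Big)E^{(i)}_{\omega\omega}\Big]\Phi,\qquad i=1,\dots,p. \tag{5.3}
$$
This flat system does not involve $a$, $m^-$ or any coupling, and its solutions play the role of a perturbative prefactor. For $p=1$ they are powers of $t$. For general $p$ the system has hypergeometric integral solutions [24].

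Realize $V_i$ as the image of a Young symmetrizer in $(\mathbb C^N)^{\otimes\ell_i}$, and take $\ell=\sum_i\ell_i$. Divide the $\ell$ arguments of $\Pi$ into $p$ groups of sizes $\ell_i$, and set all arguments in the $i$-th group equal to $t_i$. By (4.7), the resulting matrix commutes with the permutations within each group. It therefore preserves $V$. We denote its restriction to $V$ by $\Pi_V(t_1,\dots,t_p)$.

> **Theorem.** Assume (G1) and (G2). For all $N\ge2$, $p\geq1$ and $V_1,\dots,V_p$:
>
> (a) Each coefficient of $\Pi_V$ in the fractional couplings is holomorphic in the polydisc $|t_i|<1$. If $\kappa$ is not a negative real number, the instanton series converges for $|\mathfrak q_\omega|<\delta$, with $\delta>0$ independent of $t$.
>
> (b) For every solution $\Phi$ of (5.3), the function $\chi=\Pi_V\Phi$ defines a block in the channel $a$.
>
> (c) Every block in the channel $a$ is obtained in this way from a unique $\Phi$.

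### 5.2 KZ equations from the T-Q equations

We first take $p=\ell$ and $V_i=\mathbb C^N$. The identities for $\Upsilon$ and $\Pi$ in this subsection hold in formal power series in $t$, with $t_i$ and $t_i-t_j$ inverted.

#### 5.2.1 The $y$-components

By (4.9), the transforms of $A^{(i)}$ and $B^{(i)}$ are the matrices
$$
\widehat A^{(i)}=(\mathcal D_i-\mathbf M_i)\mathbf g_i\Upsilon-\boldsymbol\nabla_i\mathbf S_i\Upsilon-\sum_{j\neq i}(\mathbf g_ir_{ij}-\mathbf S_ih_{ij})\Upsilon,\qquad
\widehat B^{(i)}=\widehat A^{(i)}-\mathbf D_i\mathbf g_i\Upsilon .
$$
Equation (3.6) becomes $\widehat A^{(i)}=\mathbf S_i\mathbf q_i\widehat B^{(i)}$. Solving it gives
$$
\widehat A^{(i)}=-\mathbf Z_i\mathbf D_i\mathbf g_i\Upsilon,\qquad \widehat B^{(i)}=-(1+\mathbf Z_i)\mathbf D_i\mathbf g_i\Upsilon. \tag{5.4}
$$

To pass from $\Upsilon$ to $\Pi$ we use the identity
$$
\mathbf g_j(\mathbf g_ir_{ij}-\mathbf S_ih_{ij})=(r_{ij}-h_{ij}\mathbf S_i\mathbf g_i^{-1})\,\mathbf g_i\mathbf g_j. \tag{5.5}
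$$
To prove it, write $r=r_{ij}$ and $h=h_{ij}$. For $|t_i|<|t_j|$, formula (4.1) is the same as $r=\sum_{k\ge1}\mathbf S_i^k\,h\,\mathbf S_j^{-k}$. The product $\mathbf S_i\mathbf S_j$ commutes with $h$, and hence with $r$. The series then gives
$$
r\mathbf S_j=\mathbf S_i(r+h),\qquad \mathbf S_jr=(r+h)\mathbf S_i .
$$
Therefore $[r,\mathbf g_i\mathbf g_j]=-[r,\mathbf S_i+\mathbf S_j]=h\mathbf S_i-\mathbf S_ih=h\mathbf S_i\mathbf g_j-\mathbf g_j\mathbf S_ih$, which is (5.5).

Multiply the first equation of (5.4) on the left by $\prod_{j\ne i}\mathbf g_j$, which commutes with $\mathcal D_i$. By (5.5),
$$
\mathcal D_i\Pi=\Big[\mathbf M_i+\sum_{j\ne i}r_{ij}+\Big(\boldsymbol\nabla_i-\sum_{j\ne i}h_{ij}\Big)\mathbf S_i\mathbf g_i^{-1}-\mathbf Z_i\mathbf D_i\Big]\Pi. \tag{5.6}
$$

#### 5.2.2 The $\mathfrak q$-component

By (5.4), the transform of (3.7) is $\mathcal H\Upsilon=\sum_i\boldsymbol\varrho_i(1+\mathbf Z_i)\mathbf D_i\mathbf g_i\Upsilon$. The last relation in (2.2) reads $\mathbf S\boldsymbol\varrho=(1+\boldsymbol\varrho)\mathbf S\mathbf q$, which is equivalent to $\mathbf g\boldsymbol\varrho(1+\mathbf Z)=\boldsymbol\varrho-\mathbf Z$. Multiplying on the left by $\mathbf g_1\cdots\mathbf g_\ell$, we get
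$$
\mathcal H\Pi=\sum_{i}(\boldsymbol\varrho_i-\mathbf Z_i)\mathbf D_i\,\Pi. \tag{5.7}
$$

#### 5.2.3 Comparison with the representation side

Conjugation by the monomial in $u$ and $v$ in (5.2) makes the replacements
$$
u_\omega\partial_{u_\omega}\to\nabla_\omega-n_\omega,\qquad v_\omega\partial_{v_\omega}\to D_\omega,\qquad E^{(i)}_{\omega\beta}\to\frac{u_\omega}{u_\beta}E^{(i)}_{\omega\beta}\quad(i\le p).
$$
So the weight condition in (5.1) holds, and $\sum_\omega D_\omega$ acts on $\chi$ as $\nu^-$. Summing geometric series gives
$$
(\mathbf S\mathbf g^{-1})_{\omega\beta}=\theta_{\omega>\beta}+\frac t{1-t},\qquad
\mathbf Z_{\omega\beta}=\frac{z_\omega}{z_\beta}\Big(\theta_{\omega>\beta}+\frac{\mathfrak qt}{1-\mathfrak qt}\Big),\qquad
\varrho_\beta=\sum_{\omega=1}^N\frac{z_\omega}{z_\beta}\Big(\theta_{\omega>\beta}+\frac{\mathfrak q}{1-\mathfrak q}\Big).
$$
Substituting in (4.1), we find that on $\chi$
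$$
r_{i,p+1}=\Big(\boldsymbol\nabla_i-\sum_{j\ne i}^{p}h_{ij}\Big)\mathbf S_i\mathbf g_i^{-1},\qquad
r_{i,p+2}=-\mathbf Z_i\mathbf D_i,\qquad
r_{p+1,p+2}=-\sum_\beta\varrho_\beta(\nabla_\beta-n_\beta)D_\beta-\frac{\nu^-\mathfrak q}{1-\mathfrak q}.
$$

For $i\le p$, the weight condition shows that the terms $\frac12h_{ij}$ and the last sum in the bracket of (5.1) add up to $\mathbf M_i$. Hence the $i$-th KZ operator on $\chi$ is the bracket in (5.6).

For $i=p+2$, the antisymmetry of $\mathfrak r$ and the weight condition show that $\kappa\mathfrak q\partial_{\mathfrak q}$ must act on $\Psi$ as
$$
\sum_{j\le p+1}r_{j,p+2}+\sum_\omega\Big[\big(m^-_\omega-\tfrac12\big)D_\omega-\tfrac12D_\omega^2\Big].
$$
After removing the factor $\mathfrak q^\Delta(1-\mathfrak q)^{\nu^-/\kappa}$, this is equation (5.7) with $\chi$ in place of $\Pi$.

Finally, the bracket in (5.3) equals $\mathbf M_i+\sum_{j\neq i}r_{ij}$. So $(\mathcal D_i\Pi)\Phi=\kappa t_i\partial_{t_i}(\Pi\Phi)$, and (5.6) and (5.7) are exactly the KZ equations for $\chi=\Pi\Phi$.

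In appendix C we deduce the convergence of $\Pi$ from (5.6) and (5.7). This proves (a) in general, and (b) for vector representations.

### 5.3 Arbitrary representations

Let $G$ be the matrix $\Pi$ multiplied on the left by the prefactor in (5.2). We have shown that
$$
\kappa t_i\partial_{t_i}G=\mathcal K_iG-G\,\mathcal K^0_i,
$$
where $\mathcal K_i$ and $\mathcal K_i^0$ are the brackets in (5.1) and (5.3). Sum these equations over the indices $i$ in one group. The terms $\mathfrak r_{ij}$ with both indices in the group cancel by antisymmetry, both in $\mathcal K$ and in $\mathcal K^0$.

The remaining terms are regular when the points of each group coincide, and so is $G$. On that locus they depend on a group only through $\sum_iE^{(i)}_{\omega\beta}$, which is the action of $\mathfrak{gl}_N$ on its tensor product. They thus become the operators (5.1) and (5.3) for the $p$ modules $(\mathbb C^N)^{\otimes\ell_i}$. The sum of the derivatives becomes the derivative along the locus. The $\mathfrak q$-equation contains no $t$-derivatives and restricts directly. All these operators preserve $V$, so (b) follows.

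### 5.4 Completeness

Write the $\mathfrak q$-equation for a block $\chi$ in the form (5.7), with the matrices $(\boldsymbol\varrho-\mathbf Z)\mathbf D$ acting in the representations $V_i$. The part of $\mathcal H$ without $\varrho$ acts on the $k$-th monomial of (5.2) as $\epsilon(k)$. Every other term raises $k$. By (G2), $\chi$ is determined by $\chi_0$.

The function $\chi_0$ solves the $y$-equations at $\mathfrak q_\omega=0$. These form a first-order linear system of rank $\dim V$. So the space of blocks has dimension at most $\dim V$.

It remains to show that $\Phi\mapsto\Pi_V\Phi$ is injective. Consider the leading coefficient of $\Upsilon$, at $t=0$ and $k=0$. By (4.6), its row with nondecreasing $c\in[1,N]^\ell$ is
$$
\prod_{i=1}^\ell Q_{c_i}(x_i(c))\big|_{\lambda=\varnothing}\ e^c+\Big(\text{a combination of }e^\alpha\text{ with }\sum_i\alpha_i<\sum_ic_i\Big).
$$
The product of Gamma functions is finite and nonzero by (G1). The other rows are obtained by permutations, so this matrix is triangular and invertible. The matrices $\mathbf g_i$ are invertible at $t=0$ as well.

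Hence the determinant of the $k=0$ coefficient of $\Pi_V$ is a holomorphic function that is nonzero at $t=0$. The map $\Phi\mapsto\Pi_V\Phi$ is therefore injective. Since (5.3) has $\dim V$ independent solutions, this proves (c) and completes the proof of the Theorem.

### 5.5 Five-point blocks

For $p=1$, the solution $\Phi$ is a power of $t$ on each weight space. Combining this power with the degree of $J_\alpha$, we obtain an ordinary Fourier series for every irreducible $V$:
$$
\chi=\mathbf g^{\otimes\ell}\sum_\alpha y^{-\frac1\kappa\sum_{i=1}^\ell x_i(\alpha)}\ \big(J_\alpha(1,\dots,1)\,\phi\big)\ f(x(\alpha)),\qquad\phi\in V.
$$
Here $f$ is the column with entries $f_c$, $c\in[1,N]^\ell$.

• On symmetric tensors at coincident points, $s_i$ acts as $1$. The recursion (4.3) gives
$$
J_\alpha(1,\dots,1)\big|_{\mathrm{Sym}^\ell}=e^{\bar\alpha}\prod_{\substack{1\le i\le\ell,\ j>i\\ \alpha_i>\alpha_j}}\frac{x_i(\alpha)-x_j(\alpha)+1}{x_i(\alpha)-x_j(\alpha)-1},
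$$
where $j$ runs over $\mathbb Z$ and the product is finite.

• On antisymmetric tensors, $s_i$ acts as $-1$, and so does the $R$-matrix in (4.3). Then $J_\alpha(1,\dots,1)=e^{\bar\alpha}$, and only those $\alpha$ with distinct residues $\bar\alpha_i$ contribute. Introduce the $N\times N$ matrix of vortex observables $H_{\omega\beta}(t)=\sum_{d\ge0}Q_\omega(m^+_\beta+d\kappa)\,t^d$. We obtain
$$
\Pi_{\wedge^\ell\mathbb C^N}=\big\langle\wedge^\ell(\mathbf gH)\big\rangle .
$$
So the blocks of all fundamental representations are expectation values of minors. This resembles the Hori–Vafa formula for Grassmannians [25].

For $\ell=N$, sum (5.6) over $i$ and use that $h_{ij}$ vanishes on antisymmetric tensors. The resulting scalar equation integrates to
$$
\langle\det H(t)\rangle=\Big\langle\prod_{\omega=1}^NQ_\omega(m^+_\omega)\Big\rangle\,(1-t)^{-1-\nu^+/\kappa}(1-\mathfrak qt)^{\nu^-/\kappa}.
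$$

## 6 $XXX_{\mathfrak{sl}_2}$ spin chain

We now return to the spectral parameters and show that (3.6) gives quantum KZ equations [26].

### 6.1 Lax operators

As in [9], let $\gamma_\omega=-\sum_{\beta>\omega}z_\beta$. Then $\gamma_\omega-\gamma_{\omega-1}=z_\omega$ and $\gamma_{\omega+N}=\mathfrak q\gamma_\omega$. At fixed $\mathfrak q$,
$$
\partial_\omega:=\frac{\partial}{\partial\gamma_\omega}=z_\omega^{-1}\nabla_\omega-z_{\omega+1}^{-1}\nabla_{\omega+1}.
$$
For a sequence $C$, let $\Theta_C(\zeta_1,\dots,\zeta_\ell)$ be the polynomial of degree at most one in each variable such that
$$
\Theta_C(\gamma_{c_1},\dots,\gamma_{c_\ell})=f_c\qquad\text{whenever }c_i\in\{C_i-1,C_i\}\text{ for all }i.
$$
We regard it as a vector in $(\mathbb C^2)^{\otimes\ell}$, with basis $(\zeta_i,1)$ in the $i$-th factor, and put $\zeta_{i+\ell}=\mathfrak q\zeta_i$.

Let $C$ be nondecreasing, with $C_i=\omega<C_{i+1}$. Take $c$ as above with $c_i=\omega$. Then $c_j\le\omega$ for $j<i$, and $c_j\ge\omega$ for $j>i$. Formula (3.4) gives
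$$
\begin{aligned}
A^{(i)}_{c+1_i}&=(x_i-m^+_{\omega+1})(f_{c+1_i}-f_c)-\nabla_{\omega+1}f_c-\sum_{j\in I_\omega,\ j>i}(f_{c+1_j}-f_c),\\
B^{(i)}_c&=(x_i-m^-_\omega)(f_c-f_{c-1_i})-\nabla_\omega f_c+\sum_{j\in I_\omega,\ j<i}(f_c-f_{c-1_j}).
\end{aligned}
$$
Equation (3.6) says that the first line divided by $z_{\omega+1}$ equals the second line divided by $z_\omega$.

For $j\in I_\omega$ we have $C_j=\omega+1$ if $j>i$, and $C_j=\omega$ if $j<i$. So every difference quotient in the two sums equals $\partial_{\zeta_j}\Theta_C$. These are exactly the terms that the chain rule produces in $\partial_\omega f_c$ from the arguments $\zeta_j=\gamma_\omega$, $j\neq i$. They cancel, and we are left with
$$
(x_i-m^+_{\omega+1})\,\partial_{\zeta_i}\Theta_{C+1_i}-(x_i-m^-_\omega)\,\partial_{\zeta_i}\Theta_C=-\partial_\omega\big(\Theta_C|_{\zeta_i=\gamma_\omega}\big),
$$
where the other $\zeta_j$ are now held fixed under $\partial_\omega$. This holds at two values of each of the other variables, and hence identically in them.

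The polynomials $\Theta_{C+1_i}$ and $\Theta_C$ agree at $\zeta_i=\gamma_\omega$. Therefore
$$
(x_i-m^+_{\omega+1})\,\Theta_{C+1_i}=L^{(i)}_\omega(x_i)\,\Theta_C,\qquad
L_\omega(x)=x-m^+_{\omega+1}+\begin{pmatrix}1\\-\gamma_\omega\end{pmatrix}\begin{pmatrix}m^+_{\omega+1}-m^-_\omega-\partial_\omega\circ\gamma_\omega,&-\partial_\omega\end{pmatrix}. \tag{6.1}
$$
This $L_\omega$ is the Lax operator found in [9] for a single defect.

### 6.2 Quantum KZ equations

Let $\Theta(x;\zeta)=\Theta_{(1,\dots,1)}$, and define
$$
R_{ij}(x)=\frac{x-P_{ij}}{x-1},\qquad
\mathsf T(x)=\begin{pmatrix}\mathfrak q&0\\0&1\end{pmatrix}\frac{L_N(x)\cdots L_1(x)}{\prod_{\omega=1}^N(x-m^+_{\omega+1})}.
$$
The relation $f_{s_ic}=s_if_c$ becomes
$$
\Theta\big|_{(x_i,\zeta_i)\leftrightarrow(x_{i+1},\zeta_{i+1})}=R_{i,i+1}(x_i-x_{i+1})\,\Theta. \tag{6.2}
$$
Apply (6.1) $N$ times with $i=\ell$. This leads from $(1,\dots,1)$ to $(1,\dots,1,N+1)=\pi(1,\dots,1)$. Using $f_{\pi c}=\pi f_c$ and $\gamma_{\omega+N}=\mathfrak q\gamma_\omega$, we get
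$$
\Theta(x_\ell+\kappa,x_1,\dots,x_{\ell-1};\ \zeta_\ell,\zeta_1,\dots,\zeta_{\ell-1})=\mathsf T^{(\ell)}(x_\ell)\,\Theta(x;\zeta). \tag{6.3}
$$
Now move the $i$-th pair $(x_i,\zeta_i)$ to the last place by (6.2), apply (6.3), and move it from the first place back to the $i$-th. The result is
$$
\Theta\big|_{x_i\to x_i+\kappa}=R_{i,i-1}(x_i-x_{i-1}+\kappa)\cdots R_{i1}(x_i-x_1+\kappa)\ \mathsf T^{(i)}(x_i)\ R_{i\ell}(x_i-x_\ell)\cdots R_{i,i+1}(x_i-x_{i+1})\ \Theta. \tag{6.4}
$$
These are the rational quantum KZ equations, with step $\varepsilon_2$ and twist $\mathrm{diag}(\mathfrak q,1)$, in the spectral parameters of $\ell$ spins $\frac12$ attached to the chain of $N$ HW modules. For $\ell=1$ they reduce to the monodromy relation of [9].

## 7 Discussion

We have shown that a single gauge node, with enough transverse defects, produces the conformal blocks with any number of finite-dimensional insertions. The $\mathfrak{sl}_N$ KZ equations in the positions and the $\mathfrak{sl}_2$ quantum KZ equations in the spectral parameters both follow from the coupled T-Q equations (3.6).

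### 7.1 Range of validity

The series (4.5) represents the blocks for $|y_i|>1$. Other regions are reached by analytic continuation, order by order in the couplings. For negative real $\kappa$, the Theorem is a statement about formal series in the $\mathfrak q_\omega$. Rational levels are excluded by (G1), since the denominators in (2.1) and (4.3) can vanish there.

### 7.2 Two-dimensional origin of the kernel

We defined $J_\alpha$ algebraically. It would be interesting to derive it by localization in the two-dimensional theories of [14], coupled to the monodromy defect. The formulas of section 5.5 give explicit targets for such a computation.

## A Cancellation of poles

We prove (2.5). Telescoping the products gives
$$
Y_\omega(x)=(x-a_\omega-\lambda_{\omega\omega})\prod_{\beta<\omega}\frac{x-a_\beta-\lambda_{\omega\beta}}{x-a_\beta-\lambda_{\omega-1,\beta}} .
$$
By (G1), the poles of $1/Y_\omega(x)$ are simple and lie at the contents of the addable boxes of color $\omega$. Likewise, the poles of $Y_{\omega+1}(x+1)$ are simple and lie at the contents of the removable boxes of color $\omega$.

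Let $\lambda'$ be obtained from $\lambda$ by adding a box of color $\omega$ and content $b$. With $\mathcal S_\omega=e^{a_\omega}-(1-e^{\varepsilon_1})(K_\omega-K_{\omega-1})$, formula (2.1) gives
$$
\mathcal T[\lambda']-\mathcal T[\lambda]=\Big(e^{-x}\mathcal S_\omega[\lambda]+e^{x+\varepsilon_1}\mathcal S^*_{\omega+1}[\lambda']\Big)\Big|_{x=b}.
$$
For generic $x$, the product of the weights of the character in brackets is $-Y_\omega(x)[\lambda]\,Y_{\omega+1}(x+1)[\lambda']$. It includes the factor $(b-x)/(x-b)=-1$, which comes from two terms that cancel in the character at $x=b$. Removing this factor, we find
$$
\frac{\mu[\lambda']}{\mu[\lambda]}=-\lim_{x\to b}\frac{\mathfrak q_\omega P_\omega(x)}{Y_\omega(x)[\lambda]\ Y_{\omega+1}(x+1)[\lambda']}.
$$
Also, directly from the definition of $Q_\omega$,
$$
\frac{\mathbf Q_c[\lambda']}{\mathbf Q_c[\lambda]}=\prod_{j\in I_\omega}\frac{b-x_j+1}{b-x_j}.
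$$
So the residue at $x=b$ of the first term of (2.5) on $\lambda'$ cancels that of the second term on $\lambda$. Every pole belongs to exactly one such pair. This proves (2.5) at each order in the couplings.

## B Construction of the kernel

**The relations.** The operators $\mathcal D'_i=\hat x_i+\sum_{j<i}s_{ij}$ are permuted by the symmetric group $S_\ell$. This gives the first three relations of (3.2) for the $\hat x_i$. From $t_\ell^{-1}s_{j\ell}t_\ell=(t_j/t_\ell)s_{j\ell}$ we get
$$
t_\ell^{-1}\mathcal D'_\ell t_\ell=\mathcal D'_\ell+\kappa-\sum_{j<\ell}s_{j\ell},\qquad t_\ell^{-1}(\mathcal D'_i-s_{i\ell})t_\ell=\mathcal D'_i\quad(i<\ell).
$$
These give $\pi\hat x_1\pi^{-1}=\hat x_\ell+\kappa$ and $\pi\hat x_{i+1}\pi^{-1}=\hat x_i$, which is the last relation of (3.2).

**Consistency of (4.3).** Let $\widehat W$ act on points $x$ as it acts on sequences. Put
$$
\mathcal R_\pi(x)=\pi,\qquad \mathcal R_{s_i}(x)=\frac{(x_i-x_{i+1})s_i-1}{x_i-x_{i+1}+1}.
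$$
By the unitarity and the Yang–Baxter equation for Yang's $R$-matrix, these extend to rational functions $\mathcal R_w(x)$ with values in $\mathbb C[\widehat W]$ such that $\mathcal R_{ww'}(x)=\mathcal R_w(w'x)\mathcal R_{w'}(x)$.

Every sequence can be written uniquely as $\alpha=w\alpha^\circ$, where $1\le\alpha^\circ_1\le\dots\le\alpha^\circ_\ell\le N$ and $w$ preserves the order of equal entries. Then $x(\alpha)=wx(\alpha^\circ)$. A reduced word for $w$ exchanges only unequal entries. So each denominator of $\mathcal R_w$ at $x(\alpha^\circ)$ lies in $m^+_\beta-m^+_{\beta'}+\mathbb Z$ with $\beta\ne\beta'$, and it is nonzero by (G1). Define
$$
J_\alpha=\mathcal R_w(x(\alpha^\circ))\,e^{\alpha^\circ}.
$$
The element attached to $\pi\alpha$ is $\pi w$. If $\alpha_i\ne\alpha_{i+1}$, the element attached to $s_i\alpha$ is $s_iw$. This proves (4.3).

**Proof of (4.4).** If $\alpha_i=\alpha_{i+1}$, then $s_iw=ws_j$ for some $j$ with $\alpha^\circ_j=\alpha^\circ_{j+1}$. The function $\mathcal R_w$ is regular at $s_jx(\alpha^\circ)$, for the same reason as above. Hence
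$$
\tfrac12(s_i-1)J_\alpha=\mathcal R_w(s_jx(\alpha^\circ))\ \tfrac12(s_j-1)e^{\alpha^\circ}=0 .
$$
Finally, (4.1) and (4.2) give
$$
\hat x_ie^{\alpha^\circ}=m^+_{\alpha^\circ_i}e^{\alpha^\circ}+\sum_{j\ne i}\big(\theta_{\alpha^\circ_i>\alpha^\circ_j}-\theta_{i>j}\big)e^{s_{ij}\alpha^\circ}=x_i(\alpha^\circ)\,e^{\alpha^\circ}.
$$
By the relations (3.2), each step of (4.3) sends a joint eigenvector with eigenvalue $x(\alpha)$ to one with eigenvalue $x(\pi\alpha)$ or $x(s_i\alpha)$. This proves (4.4).

## C Convergence

Write $\Pi=z^{m^+-a}\sum_k\Pi_k(t)\prod_\omega\mathfrak q_\omega^{k_\omega}$.

**Convergence in $t$.** Sum (5.6) over $i$ at $k=0$. Since $r_{ij}+r_{ji}=-h_{ij}$, the poles at $t_i=t_j$ cancel, and
$$
\kappa\sum_it_i\partial_{t_i}\Pi_0=\mathcal A(t)\,\Pi_0-\Pi_0\,\mathcal A',
$$
where $\mathcal A$ is holomorphic in the unit polydisc and $\mathcal A'$ is constant.

Fix $r<1$, and let $b_d$ be the maximum norm on $|t_i|\le r$ of the degree $d$ part of $\Pi_0$. Cauchy's estimates for $\mathcal A$ give
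$$
|\kappa|\,d\,b_d\le \mathrm{const}\cdot\sum_{j=0}^d\vartheta^jb_{d-j}
$$
for some $\vartheta<1$. So $b_d\le\max_{j<d}b_j$ for large $d$, and the $b_d$ are bounded. Since $r$ is arbitrary, $\Pi_0$ is holomorphic in the unit polydisc, including on the diagonals.

By (G2), equation (5.7) expresses each $\Pi_k$ as a matrix polynomial in $t$ times $\Pi_0$. So every $\Pi_k$ is holomorphic there too.

**Convergence in the couplings.** Put $\|k\|^2=\sum_\omega(k_\omega-k_{\omega-1})^2$. For each $j\ge1$, the series $\boldsymbol\varrho$ and $\mathbf Z$ involve only the $N$ monomials $\mathfrak q_\omega\cdots\mathfrak q_{\omega+j-1}$ of degree $j$. Their coefficients are bounded uniformly in $j$ and in $|t_i|<1$. Each of these monomials changes $\|k\|$ by a bounded amount.

Let $b'_d(t)$ be the maximum norm of $\Pi_k(t)$ over all $k$ with $\sum_\omega k_\omega=d$. Equation (5.7) then gives
$$
b'_d\le\mathrm{const}\cdot\sup_{k\neq0}\frac{1+\|k\|^2}{|\epsilon(k)|}\cdot\sum_{j<d}b'_j .
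$$
We have $\epsilon(k)=\frac12\|k\|^2+\kappa k_N+O(\|k\|)$. If $\kappa\notin(-\infty,0]$, the sum of the first two terms has modulus at least a positive constant times $\|k\|^2+k_N$. The latter quantity tends to infinity with $k$. Together with (G2), this shows that the supremum is finite.

Hence $b'_d\le M^d\,b'_0$ for a constant $M$ independent of $t$. The series converges for $|\mathfrak q_\omega|<1/M$, which completes the proof of part (a).

## References

[1] N. Nekrasov, *BPS/CFT correspondence: non-perturbative Dyson–Schwinger equations and qq-characters*, arXiv:1512.05388.

[2] L. F. Alday, D. Gaiotto and Y. Tachikawa, *Liouville correlation functions from four-dimensional gauge theories*, arXiv:0906.3219.

[3] N. Nekrasov and S. Shatashvili, *Quantization of integrable systems and four dimensional gauge theories*, arXiv:0908.4052.

[4] L. F. Alday and Y. Tachikawa, *Affine SL(2) conformal blocks from 4d gauge theories*, arXiv:1005.4469.

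[5] C. Kozçaz, S. Pasquetti, F. Passerini and N. Wyllard, *Affine sl(N) conformal blocks from N=2 SU(N) gauge theories*, arXiv:1008.1412.

[6] A. Neguţ, *Affine Laumon spaces and integrable systems*, arXiv:1112.1756.

[7] N. Nekrasov, *BPS/CFT correspondence V: BPZ and KZ equations from qq-characters*, arXiv:1711.11582.

[8] N. Nekrasov and A. Tsymbaliuk, *Surface defects in gauge theory and KZ equation*, arXiv:2103.12611.

[9] S. Jeong, N. Lee and N. Nekrasov, *Intersecting defects in gauge theory, quantum spin chains, and Knizhnik–Zamolodchikov equations*, JHEP 10 (2021) 120, arXiv:2103.17186.

[10] S. Jeong, N. Lee and N. Nekrasov, *Parallel surface defects, Hecke operators, and quantum Hitchin system*, arXiv:2304.04656.

[11] S. Jeong, N. Lee and N. Nekrasov, *di-Langlands correspondence and extended observables*, arXiv:2402.13888.

[12] S. Jeong and N. Lee, *Q-operators, q-opers, and R-matrices in 5d N=1 gauge theory*, arXiv:2507.15450.

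[13] S. Jeong and N. Lee, *Bispectral duality and separation of variables from surface defect transition*, arXiv:2402.13889.

[14] J. Gomis and B. Le Floch, *M2-brane surface operators and gauge theory dualities in Toda*, arXiv:1407.1852.

[15] S. Jeong and N. Nekrasov, *Riemann–Hilbert correspondence and blown up surface defects*, arXiv:2007.03660.

[16] I. Cherednik, *Double Affine Hecke Algebras*, LMS Lecture Note Series 319, Cambridge University Press, 2005.

[17] T. Arakawa, T. Suzuki and A. Tsuchiya, *Degenerate double affine Hecke algebra and conformal field theory*, arXiv:q-alg/9710031.

[18] D. Uglov, *Yangian actions on higher level irreducible integrable modules of affine gl(N)*, arXiv:math/9802048.

[19] E. Opdam, *Harmonic analysis for certain representations of graded Hecke algebras*, Acta Math. 175 (1995) 75.

[20] F. Knop and S. Sahi, *A recursion and a combinatorial formula for Jack polynomials*, Invent. Math. 128 (1997) 9.

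[21] C. Dunkl and J.-G. Luque, *Vector-valued Jack polynomials from scratch*, SIGMA 7 (2011) 026.

[22] H. Kanno and Y. Tachikawa, *Instanton counting with a surface operator and the chain-saw quiver*, arXiv:1105.0357.

[23] P. Etingof, I. Frenkel and A. Kirillov Jr., *Lectures on Representation Theory and Knizhnik–Zamolodchikov Equations*, AMS, 1998.

[24] V. Schechtman and A. Varchenko, *Arrangements of hyperplanes and Lie algebra homology*, Invent. Math. 106 (1991) 139.

[25] K. Hori and C. Vafa, *Mirror symmetry*, arXiv:hep-th/0002222.

[26] I. Frenkel and N. Reshetikhin, *Quantum affine algebras and holonomic difference equations*, Commun. Math. Phys. 146 (1992) 1.
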